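\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}

\begin{document}

\title[Primes in dilated sequences]{The metric theory of primes in the integer parts of dilated sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the prime number theorem for $\fl{\alpha a_n}$, for almost all $\alpha$, when $a_n$ is a polynomial of any degree, and when $a_n$ is an arbitrary well spaced sequence which is $O(n^c)$ for some $c<4$. We also show that $p$ and $\fl{\alpha p}$ are both prime with the expected frequency, unless $\alpha$ lies in a set of Hausdorff dimension at most $1/4$.
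\end{abstract}
\maketitle

\section{Introduction}

Counting the primes in a thin sequence of integers is one of the oldest problems of number theory, and a natural supply of such sequences comes from rounding real numbers. Let $0<a_1<a_2<\dots$ be {\sl well spaced}, meaning that $\inf_n(a_{n+1}-a_n)>0$. Fix $\beta\in\R$, and for $\alpha>0$ put
\[
\pi_\alpha(N):=\#\{n\leq N: \fl{\alpha a_n+\beta}\text{ is prime}\}.
\]
For typical $\alpha$ one expects no bias among residue classes, and Cram\'er's model predicts that
\begin{equation}\label{PNT}
\pi_\alpha(N)\sim \sum_{\substack{n\leq N\\ a_n\geq 2}}\frac 1{\log a_n},\qquad N\to\infty,
\end{equation}
provided that the sum diverges.

For a prescribed $\alpha$, very few cases of \eqref{PNT} are known. They include $a_n=n$ with $\alpha$ irrational, by Vinogradov's estimate for exponential sums over primes, and $a_n=n^\theta$ with $\theta$ slightly larger than $1$, going back to Piatetski-Shapiro \cite{PS}. Two well known cases are open. One is $a_n=n^2$, the real analogue of Landau's problem on primes of the form $n^2+1$. The other is the sequence of primes $a_n=p_n$: Erd\H os \cite{Erdos} asked whether, for every irrational $\alpha>1$, there are infinitely many primes $p$ with $\fl{\alpha p}$ prime.

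The metric theory was developed by Harman \cite{Harman}, see also \cite[Chapter 8]{HarmanBook}. He determined the sequences for which $\fl{\alpha a_n}$ is prime infinitely often for almost all $\alpha$, and he proved the asymptotic formula for lacunary sequences. His method rests on upper bound sieves, and for sequences of polynomial growth it leaves \eqref{PNT} open. To our knowledge this has remained so even for the squares. In this paper we settle the problem for all polynomials, and for \underline{all} well spaced sequences with growth exponent below $4$.

\begin{thm}\label{main thm}
Let $(a_n)$ be well spaced, and suppose that one of the following holds:
\begin{enumerate}
\item $a_n=O(n^c)$ for some $c<4$;
\item $a_n=f(n)$, where $f$ is a real polynomial, or $f(x)=x^\theta$ with $\theta\geq 1$;
\item $a_n=p_n^\theta$ with $\theta\geq 1$.
\end{enumerate}
Then \eqref{PNT} holds for almost all $\alpha>0$.
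\end{thm}

For dense sequences we can say much more about the exceptional set.

\begin{thm}\label{dim thm}
Let $(a_n)$ be a strictly increasing sequence of positive integers with $a_n\ll n(\log 2n)^K$ for some $K\geq 0$. Then the set of $\alpha>0$ for which \eqref{PNT} fails has Hausdorff dimension at most $1/4$.
\end{thm}

\begin{cor}\label{cor Erdos}
For all $\alpha>0$ outside a set of Hausdorff dimension at most $1/4$,
\[
\#\{p\leq x: p \text{ and } \fl{\alpha p+\beta}\text{ are prime}\}\sim \frac{x}{(\log x)^2}.
\]
\end{cor}

Thus Erd\H os's question has a positive answer, for instance, at almost every point of the middle third Cantor set in $[1,2]$, with respect to its natural measure. Li and Pan \cite{LP} showed that for Lebesgue almost all $\alpha$, the ratio of the two sides in Corollary~\ref{cor Erdos} has upper limit at least $1$; see also Song \cite{Song} for further work on the almost everywhere problem. We know of no earlier bound for the dimension of the exceptional set.

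We do not answer Erd\H os's question for every irrational $\alpha$, nor do we prove \eqref{PNT} for every sequence of polynomial growth. As to the latter, a sequence with $a_n=O(n^c)$ may consist of runs of about $x^{1/c}$ consecutive integers near $x$. So one has to count primes in almost all intervals of that length, which is known for $c<6$ by Huxley's density estimate \cite{Huxley} and for $c<15/2$ by the work of Guth and Maynard \cite{GM}. On the Lindel\"of hypothesis our argument allows any $c$ in Theorem~\ref{main thm}, and gives dimension zero in Theorem~\ref{dim thm}, see \S\ref{sec:LH}.

\section{Overview of the argument}

\subsection{The variance}
Let $\Lambda^*(m)=\log m$ if $m$ is prime, and $\Lambda^*(m)=0$ for all other integers. Put
\[
g(y):=\Lambda^*(\fl{y+\beta})-1,\qquad S_N(\alpha):=\sum_{n\leq N}g(\alpha a_n).
\]
Outside the exceptional sets of Theorems~\ref{main thm} and \ref{dim thm}, we will prove that
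\begin{equation}\label{goal}
S_N(\alpha)\ll_{\alpha,A} N(\log N)^{-A}\qquad\text{for every }A\geq 1.
\end{equation}
This gives \eqref{PNT} by partial summation, because $\log\fl{\alpha a_n+\beta}$ is eventually non-decreasing and is asymptotic to $\log a_n\asymp\log n$.

Fix $B\geq 1$ and $C\geq 2$. Let $X$ be large, and set
\[
L:=\log X,\qquad T:=XL^{B+2}.
\]
Implied constants may depend on all parameters which are held fixed as $X\to\infty$. The Lebesgue measure of a set $\cW\subset\R$ is written $|\cW|$.

We call a set $\cA\subset[X/C,CX]$ {\sl admissible} if its elements are at least $1/C$ apart. For such a set we write $M:=\#\cA$ and
\[
\Var(\cA):=\int_{1/C}^{C}\Big|\sum_{a\in\cA}g(\alpha a)\Big|^2d\alpha .
\]
Our main estimate requires nothing of $\cA$ beyond its size and spacing.

\begin{thm}\label{var thm}
Fix $s>1/4$. Uniformly for admissible sets with $M\geq X^s$,
\[
\Var(\cA)\ll M^2L^{-B}.
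\]
\end{thm}

The proof has four steps.

\subsection{Step 1}
Decouple the set $\cA$ from the primes. Put
\[
\phi(t):=\frac 1M\sum_{a\in\cA}a^{it},\qquad 
\cT_\delta:=\{t\in[-T,T]: |\phi(t)|\geq X^{-\delta}\}.
\]
We refer to $\cT_\delta$ as the {\sl spectrum} of $\cA$. With $\Lambda$ the von Mangoldt function, let
\[
P(t)=P_I(t):=\sum_{m\in I}\frac{\Lambda(m)-1}{m^{1+it}},
\]
where $I$ is any subinterval of $J:=[X/(2C^2),2C^2X]$. All our estimates are uniform in $I$.

\begin{prop}\label{prop:decouple}
For every fixed $\delta>0$,
\[
\Var(\cA)\ll M^2\Big(L^{-B}+L^{2B+4}\max_I\int_{\cT_\delta}|P_I(t)|^2dt\Big).
\]
\end{prop}

Converting an average over a dilation into a moment of a product of Dirichlet polynomials is a known device in metric problems. It is used by Bourgain \cite{BourgainOpp}, by Aistleitner, El-Baz and Munsch \cite{AEM}, and by Rudnick and Technau \cite[\S 7]{RT}.

\subsection{Step 2}
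Dispose of all small sets of frequencies, by using the zeros of the zeta function.

\begin{prop}\label{prop:zeros}
There is an absolute constant $\eta>0$ such that $P=P^\sharp+P^\flat$ on $[-T,T]$, with
\[
\int_{-T}^T|P^\sharp(t)|^2dt\ll\exp(-L^{1/4}),\qquad P^\flat(t)\ll X^{-\eta}.
\]
\end{prop}

Together with Step 1 this gives the following, which is enough for parts (2) and (3) of Theorem~\ref{main thm}.

\begin{cor}\label{cor:small spectrum}
If $|\cT_\delta|\ll X^\eta$ for some fixed $\delta>0$, then $\Var(\cA)\ll M^2L^{-B}$.
\end{cor}

\subsection{Step 3}
In general the spectrum can have measure as large as $X/M$, and can be scattered over all of $[-T,T]$. The heart of the proof is that Dirichlet polynomials nevertheless obey the same mean value theorem on the spectrum as on an interval of that length.

\begin{prop}\label{prop:spectrum}
Fix $0<s\leq 1/3$ and $0<\epsilon\leq 1/4$. There is $\delta\in(0,\epsilon]$ with the following property. Let $\cA$ be admissible with $M\geq X^s$, and let
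\[
D(t)=\sum_{N<n\leq 2N}c_nn^{-it},\qquad |c_n|\leq 1,\quad \tfrac12\leq N\leq X^2 .
\]
If $|D(t)|\geq V$ on a measurable set $\cW\subset\cT_\delta$, then
\[
|\cW|\,V^2\ll X^{6\epsilon}(X^{1-s}N+N^2).
\]
\end{prop}

\subsection{Step 4}
Factor $P$ by a combinatorial identity, and combine Step 3 with classical large value estimates.

\begin{prop}\label{prop:P on spectrum}
Fix $1/4<s\leq 1/3$. There is $\delta>0$ such that for all admissible sets with $M\geq X^s$,
\[
\int_{\cT_\delta}|P(t)|^2dt\ll\exp(-L^{1/5}).
\]
\end{prop}

Theorem~\ref{var thm} follows from Propositions~\ref{prop:decouple} and \ref{prop:P on spectrum}, since we are free to decrease $s$. In \S\ref{sec:deduction} we apply it in two ways. For Theorem~\ref{main thm}, the set $\cA$ is a block of the sequence. For Theorem~\ref{dim thm}, it is a rescaled set of exceptional values of $\alpha$.

\section{Applying Plancherel's theorem}

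We will make frequent use of the mean value theorem \cite[Theorem 9.1]{IK}
\begin{equation}\label{MVT}
\int_{-T}^T\Big|\sum_{n\leq N}c_nn^{-it}\Big|^2dt\ll(T+N)\sum_{n\leq N}|c_n|^2 .
\end{equation}
In particular
\begin{equation}\label{P L2}
\int_{-T}^T|P(t)|^2dt\ll L^{B+4}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:decouple}]
Let $g_X(y)=g(y)$ if $\fl{y+\beta}\in J$, and $g_X(y)=0$ otherwise. Put
\[
G(t):=\int_0^\infty g_X(y)y^{-1-it}dy .
\]
For large $X$ we may replace $g$ by $g_X$ in the definition of $\Var(\cA)$. The Mellin transform of $\alpha\mapsto\sum_a g_X(\alpha a)$ is $M\phi(t)G(t)$. Plancherel's theorem therefore gives
\begin{equation}\label{plancherel}
\Var(\cA)\ll M^2\int_{-\infty}^\infty|\phi(t)|^2|G(t)|^2dt .
\end{equation}

We first remove the range $|t|>T$. For $0\leq u\leq 2/T$, the difference $g_X(ye^u)-g_X(y)$ is $O(L)$, and it vanishes unless $y\asymp X$ and $y+\beta$ is within $O(X/T)$ of an integer. Hence
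\[
\int_{-\infty}^\infty|G(t)|^2|e^{itu}-1|^2dt=2\pi\int_0^\infty|g_X(ye^u)-g_X(y)|^2\frac{dy}y\ll\frac{L^2X}{T}=L^{-B}.
\]
When $|t|\geq T$, the mean of $|e^{itu}-1|^2$ over $0\leq u\leq 2/T$ is at least $1$. As $|\phi|\leq 1$, these $t$ contribute $O(M^2L^{-B})$ to \eqref{plancherel}.

For $|t|\leq T$ we write
\[
G(t)=\int_{-\beta}^{1-\beta}\sum_{m\in J}\frac{\Lambda^*(m)-1}{m^{1+it}}\Big(1+\frac hm\Big)^{-1-it}dh .
\]
On $J$, the function $z\mapsto(1+h/z)^{-1-it}$ is bounded and has derivative $O(T/X^2)$. Let $P_I^*$ be defined like $P_I$, with $\Lambda^*$ in place of $\Lambda$. Partial summation and Cauchy--Schwarz show that
\[
\int_{-T}^T|\phi|^2|G|^2dt\ll\Big(\frac TX\Big)^2\max_I\int_{-T}^T|\phi|^2|P_I^*|^2dt .
\]
There are $O(X^{1/2})$ proper prime powers in $J$, so \eqref{MVT} gives $\int_{-T}^T|P_I-P_I^*|^2dt\ll X^{-1/3}$. Finally, by \eqref{P L2}, the integral of $|\phi|^2|P_I|^2$ over $[-T,T]\setminus\cT_\delta$ is $O(X^{-2\delta}L^{B+4})$. The proposition follows.
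\end{proof}

\section{The zeros of $\zeta$ and proof of Proposition~\ref{prop:zeros}}

We write the non-trivial zeros as $\rho=\sigma_\rho+i\gamma$, and take $H=X^3$. We need three classical facts. The first is the explicit formula \cite[Chapter 17]{Davenport}: for non-integral $x\geq 2$,
\[
\sum_{m\leq x}\Lambda(m)=x-\sum_{|\gamma|<H}\frac{x^\rho}\rho-\log 2\pi-\frac12\log(1-x^{-2})+E(x),
\]
where, with $\|x\|$ the distance to the nearest integer,
\[
E(x)\ll\frac{x\log^2(xH)}H+(\log x)\min\Big(1,\frac x{H\|x\|}\Big).
\]
The second is the Vinogradov--Korobov zero-free region \cite[\S 8.5]{IK}, which for large $X$ gives $\sigma_\rho\leq 1-L^{-7/10}$ whenever $|\gamma|<H$. The third is the density estimate of Hal\'asz--Tur\'an type \cite[Corollary 12.5]{Montgomery}: there is an absolute constant $K_0$ such that
\begin{equation}\label{HT}
\#\{\rho:\sigma_\rho\geq\sigma,\ |\gamma|<H\}\ll H^{K_0(1-\sigma)^{3/2}}(\log H)^{K_0},\qquad \tfrac12\leq\sigma\leq 1 .
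\end{equation}
We fix $\eta\in(0,1/4]$ so small that the right side of \eqref{HT} is $O(X^{1-\sigma}L^{K_0})$ for $\sigma\geq 1-2\eta$.

\begin{proof}[Proof of Proposition~\ref{prop:zeros}]
We may move the endpoints of $I$ to half-integers $z_0<z_1$ without changing $P$. Integrate $x^{-1-it}$ against the differential of the explicit formula. We have $E(z_j)\ll XL^2/H$ and $\int_{z_0}^{z_1}|E(x)|dx\ll X^2L^2/H$. So an integration by parts in the term involving $E$ gives, for $|t|\leq T$,
\[
\sum_{m\in I}\frac{\Lambda(m)}{m^{1+it}}=\int_{z_0}^{z_1}x^{-1-it}dx-\sum_{|\gamma|<H}\int_{z_0}^{z_1}x^{\rho-2-it}dx+O(X^{-1}).
\]
Next,
\[
\sum_{m\in I}m^{-1-it}=\int_{z_0}^{z_1}x^{-1-it}dx+O(X^{-1/4}).
\]
Indeed, for $|t|\leq X^{1/2}$ the difference is $O((1+|t|)/X)$. For $X^{1/2}<|t|\leq T$ the integral is $O(1/|t|)$, while the sum is $O(|t|^{1/2}/X+|t|^{-1/2})$ by van der Corput's second derivative test.

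The term attached to a zero $\rho$ is $O(X^{\sigma_\rho-1}/(1+|\gamma-t|))$, and
\[
\sum_{|\gamma|<H}\frac1{1+|\gamma-t|}\ll L^2 .
\]
Let $P^\sharp$ be the contribution to $P$ of the zeros with $\sigma_\rho>1-2\eta$, and let $P^\flat=P-P^\sharp$. Then $P^\flat\ll X^{-2\eta}L^2+X^{-1/4}\ll X^{-\eta}$. By Cauchy--Schwarz,
\[
\int_{-T}^T|P^\sharp(t)|^2dt\ll L^3\sum_{\substack{\sigma_\rho>1-2\eta\\|\gamma|<H}}X^{2(\sigma_\rho-1)} .
\]
Divide the range of $\sigma_\rho$ into intervals of length $1/L$. By \eqref{HT} and the zero-free region, the right side is
\[
\ll L^{K_0+4}\max_{\sigma\leq 1-L^{-7/10}}X^{\sigma-1}\ll\exp(-L^{1/4}).\qedhere
\]
\end{proof}

\section{Large values on the spectrum}

\subsection{Using a theorem of Heath-Brown}
The analytic input for Proposition~\ref{prop:spectrum} is a mean value theorem on difference sets, due to Heath-Brown \cite[Theorem 1]{HB79}. See \cite[Theorem 1.6]{GM} for the formulation with general coefficients.

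\begin{thm}\label{thm:HB}
Let $\mathcal S$ be a set of $S$ integers lying in an interval of length $H\geq 2$. Let $N\geq 1/2$ and $|c_n|\leq 1$. For every $\epsilon>0$,
\[
\sum_{u,v\in\mathcal S}\Big|\sum_{N<n\leq 2N}c_nn^{-i(v-u)}\Big|^2\ll_\epsilon(NH)^\epsilon\big(S^2N+SN^2+S^{5/4}H^{1/2}N\big).
\]
\end{thm}

This theorem has been applied to sets of large values with additive structure by Bourgain \cite{BourgainLV} and by Guth and Maynard \cite{GM}. In our setting the structure is automatic: every subset of the spectrum satisfies many additive relations. We show this by the H\"older argument familiar from additive combinatorics (see Shkredov \cite{Shkredov}), and then build the set $\mathcal S$ by the standard device of pigeonholing among convolution powers.

We first record a bound for $\phi$. The numbers $(\log a)/2\pi$, $a\in\cA$, lie in an interval of bounded length and are $\gg 1/X$ apart. Split them into $O(1)$ groups of diameter at most $1/2$, and apply the dual form of the large sieve inequality \cite[Theorem 7.7]{IK} to each group. This gives
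\begin{equation}\label{large sieve}
\sum_{\substack{u\in\Z\\|u|\leq H}}|\phi(u+\tau)|^2\ll\frac HM\qquad(H\geq X,\ \tau\in\R).
\end{equation}
Integrating over $\tau\in[0,1]$, we obtain
\begin{equation}\label{size of spectrum}
|\cT_\delta|\ll X^{2\delta}T/M .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:spectrum}}
Put $U=X^{1-s}$, $j_0=\lceil 2/\epsilon\rceil$ and $\delta=\epsilon/4^{j_0+1}$. We may assume that $|\cW|>0$. By averaging, there is $\tau\in[0,1)$ for which the set
\[
W:=\{m\in\Z:m+\tau\in\cW\}
\]
has cardinality $R\geq|\cW|$. Let $w$ be the uniform probability measure on $W$. Let $\nu$ be the distribution of $m-m'$, where $m,m'$ are independent with law $w$. Writing $\widehat w(x)=\sum_m w(m)e^{2\pi imx}$, we define
\[
q_k:=\int_0^1|\widehat w(x)|^{2k}dx,\qquad k\geq 1 .
\]
The sequence $q_k$ is non-increasing and bounded by $1$. The $k$-fold convolution $\nu^{*k}$ satisfies
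\[
\max_u\nu^{*k}(u)=q_k,\qquad \sum_u\nu^{*k}(u)^2=q_{2k}.
\]

\subsubsection*{A lower bound for $q_k$}
Choose $\omega_m$ of modulus one with $\omega_m\phi(m+\tau)=|\phi(m+\tau)|$. Since $\cW\subset\cT_\delta$,
\[
X^{-\delta}\leq\sum_m w(m)\omega_m\phi(m+\tau)\leq\frac1M\sum_{a\in\cA}\Big|\sum_m w(m)\omega_ma^{im}\Big| .
\]
Apply H\"older's inequality, expand, and sum over $a$ first. This yields
\[
X^{-2k\delta}\leq\frac1M\sum_{a\in\cA}\Big|\sum_m w(m)\omega_ma^{im}\Big|^{2k}\leq\sum_u\nu^{*k}(u)|\phi(u)| .
\]
The measure $\nu^{*k}$ is supported in $|u|\leq 2k(T+1)$. By Cauchy--Schwarz and \eqref{large sieve}, the last sum is $\ll_k(q_{2k}T/M)^{1/2}$. Hence
\begin{equation}\label{qk lower}
\frac1{q_k}\leq\frac1{q_{2k}}\ll X^{4k\delta}\frac TM\ll X^{2\epsilon}U\qquad(1\leq k\leq 4^{j_0}).
\end{equation}

\subsubsection*{Construction of $\mathcal S$}
By \eqref{qk lower} we have $q_{4^{j_0}}\geq X^{-2}\geq X^{-2}q_1$ for large $X$. So there is $k=4^j$, with $0\leq j<j_0$, such that
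\[
q_{4k}\geq\kappa q_k,\qquad \kappa:=X^{-\epsilon}.
\]
Put $Q=1/q_k$, $\lambda=\nu^{*k}$ and $\lambda'=w*\lambda$. Both $\lambda$ and $\lambda'$ are probability measures on $\Z$, supported in $|u|\ll T$ and bounded pointwise by $1/Q$. Moreover
\begin{equation}\label{triple}
\sum_{m,u}w(m)\lambda(u)\lambda'(u+m)=\sum_v\lambda'(v)^2=q_{2k+1}\geq q_{4k}\geq\frac\kappa Q .
\end{equation}
Define
\[
\mathcal S:=\Big\{u\in\Z:\max(\lambda(u),\lambda'(u))\geq\frac\kappa{4Q}\Big\},\qquad\text{so that}\quad S:=\#\mathcal S\leq\frac{8Q}\kappa .
\]
The terms on the left of \eqref{triple} with $u\notin\mathcal S$ add up to at most $\kappa/(4Q)$, and so do the terms with $u+m\notin\mathcal S$. Each remaining term is at most $1/(RQ^2)$. Therefore
\begin{equation}\label{many differences}
\#\{(u,v)\in\mathcal S^2:v-u\in W\}\geq\tfrac12\kappa RQ .
\end{equation}

\subsubsection*{Conclusion}
Each pair counted in \eqref{many differences} has $|D(v-u+\tau)|\geq V$. Theorem~\ref{thm:HB}, applied with the coefficients $c_nn^{-i\tau}$, gives
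\[
\kappa RQV^2\ll X^\epsilon\big(S^2N+SN^2+S^{5/4}T^{1/2}N\big).
\]
Inserting the bound for $S$, we find that
\[
RV^2\ll X^{4\epsilon}\big(QN+N^2+Q^{1/4}T^{1/2}N\big).
\]
Now $Q\ll X^{2\epsilon}U$ by \eqref{qk lower}, and $U^{1/4}X^{1/2}\leq U$ because $s\leq 1/3$. Thus $RV^2\ll X^{6\epsilon}(UN+N^2)$. \qed

\section{The second moment of $P$ on the spectrum}

We now prove Proposition~\ref{prop:P on spectrum}. Fix $1/4<s\leq 1/3$, and put
\[
U:=X^{1-s},\qquad \xi:=\frac{4s-1}{1000},\qquad k:=\lceil 2/\xi\rceil .
\]
Let $\epsilon>0$ be sufficiently small in terms of $s$ and $\eta$. Take $\delta$ from Proposition~\ref{prop:spectrum}, and write $\cT=\cT_\delta$. In this section $Y\preceq Y'$ means that $Y\ll X^{O(\epsilon)}Y'$, where the constant in the exponent depends only on $s$.

By Proposition~\ref{prop:zeros}, \eqref{P L2} and Cauchy--Schwarz,
\[
\int_\cT|P|^2dt\leq\int_\cT|P||P^\flat|dt+O(\exp(-L^{1/5})).
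\]
It is therefore enough to find $\delta_1>0$ with
\begin{equation}\label{linearised}
\int_\cT|P(t)||P^\flat(t)|dt\ll X^{-\delta_1}.
\end{equation}
All that we use about $P^\flat$ is
\begin{equation}\label{P flat}
P^\flat(t)\ll X^{-\eta},\qquad\int_{-T}^T|P^\flat(t)|^2dt\ll L^{B+4}.
\end{equation}

\subsection{Applying Heath-Brown's identity}
Let $Z=(2C^2X)^{1/5}$. For $m\in J$, Heath-Brown's identity (\cite{HB82}, \cite[Proposition 13.3]{IK}) states that
\[
\Lambda(m)=\sum_{j=1}^5(-1)^{j-1}\binom5j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=m\\ m_1,\dots,m_j\leq Z}}\mu(m_1)\cdots\mu(m_j)\log n_1 .
\]
Insert this into $P$ and split every variable into dyadic ranges. Do the same with the single variable in $\sum_{m\in I}m^{-1-it}$. Taking the endpoints $z_0<z_1$ of $I$ to be half-integers, we remove the condition $m\in I$ by the formula
\[
\mathbf 1_I(m)=\frac1{2\pi}\int_{-X}^X\frac{z_1^{iu}-z_0^{iu}}{iu}m^{-iu}du+O\Big(\frac1{|m-z_0|}+\frac1{|m-z_1|}\Big),
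\]
valid for $m\asymp X$. By the divisor bound, we arrive at
\begin{equation}\label{factorised}
|P(t)|\ll\sum_F\int_{-X}^X|F(t+u)|\frac{du}{1+|u|}+X^{-3/4}.
\end{equation}
Here $F$ runs over $O(L^{10})$ products $F=\prod_iD_i$ of at most ten factors
\[
D_i(t)=\sum_{N_i<n\leq 2N_i}\frac{c_i(n)}{n^{1+it}},\qquad N_i\geq\tfrac12,\quad\prod_iN_i\asymp X,\quad c_i(n)\ll L .
\]
If $N_i>Z$ then $c_i(n)=1$ or $c_i(n)=\log n$, and we call $D_i$ a {\sl zeta sum}. In every case $D_i\ll L$.

By \eqref{P flat}, a term of size $O(X^{-3/4})$ in $P$ contributes $O(X^{-1/5})$ to \eqref{linearised}. So, having fixed $F$ and $u$, we may discard those $t$ for which some $|D_i(t+u)|$ is at most $1/X$. The rest of $\cT$ splits into $O(L^{10})$ sets $\cW$, on each of which
\[
V_i\leq|D_i(t+u)|<2V_i\qquad\text{for all }i,
\]
for certain numbers $V_i\ll L$. Put
\[
R:=|\cW|,\qquad Y:=R\prod_iV_i^2 .
\]
The two bounds in \eqref{P flat} give
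\[
\int_\cW|F(t+u)||P^\flat(t)|dt\ll L^{O(1)}\min\big(RX^{-\eta},Y^{1/2}\big).
\]
In view of \eqref{factorised}, the estimate \eqref{linearised} is now a consequence of:

\begin{lem}\label{lem:dichotomy}
There is $\delta_2>0$, depending only on $s$, such that $Y\preceq X^{-\delta_2}$ whenever $R\geq X^{\eta/2}$.
\end{lem}

\subsection{Four large value estimates}
Consider the product of any non-empty collection of the $D_i(t+u)$. Let $N$ and $V$ be the products of the corresponding $N_i$ and $V_i$. As a function of $t$, this product has the form $\sum c(n)n^{-1-it}$, with $c(n)\ll X^\epsilon$ supported in $(N,2^{10}N]$. On a part of $\cW$ of measure at least $R/10$, one of its ten dyadic pieces has modulus at least $V/10$. Hence Proposition~\ref{prop:spectrum} gives
\begin{equation}\label{LV spectrum}
RV^2\preceq 1+U/N .
\end{equation}

Huxley's theorem (\cite{Huxley}, see also \cite[Chapter 9]{IK}) says that if $|\sum_{n\leq 2N}b_nn^{-it}|\geq V$ at $R'$ points of $[-T,T]$ which are at least $1$ apart, then
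\[
R'\ll(NT)^\epsilon\big(GNV^{-2}+G^3NTV^{-6}\big),\qquad G=\sum_n|b_n|^2 .
\]
In our case $G\preceq 1/N$, and so
\begin{equation}\label{LV Huxley}
R\preceq V^{-2}+XN^{-2}V^{-6}.
\end{equation}

If $N_i\geq X^\xi$ then $N_i^k\geq T$, and \eqref{MVT} applied to $D_i^k$ gives $RV_i^{2k}\preceq 1$. Under the assumption $R\geq X^{\eta/2}$, this means that
\begin{equation}\label{LV power}
V_i^2\preceq X^{-\eta/(2k)}\qquad\text{whenever }N_i\geq X^\xi .
\end{equation}

Lastly, if $D_i$ is a zeta sum, then the twelfth moment of the zeta function yields
\begin{equation}\label{LV zeta}
R\preceq V_i^{-1}+X^2N_i^{-6}V_i^{-12}.
\end{equation}
The routine derivation of \eqref{LV zeta} is in Appendix~\ref{app:zeta}.

\subsection{Proof of Lemma~\ref{lem:dichotomy}}
Suppose first that $X^\xi\leq N_i\leq X^s$ for some $i$. The product of the other $N_j$ is then $\gg U$. So \eqref{LV spectrum} gives $R\prod_{j\neq i}V_j^2\preceq 1$, and \eqref{LV power} gives $Y\preceq X^{-\eta/(2k)}$.

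From now on, each $N_i$ is either less than $X^\xi$ or greater than $X^s$. Let $D_1,\dots,D_r$ be the factors of the second kind. They are zeta sums, and $1\leq r\leq 3$ because $s>1/4$. We have
\[
N_0:=N_1\cdots N_r\gg X^{1-10\xi},\qquad Y\preceq R(V_1\cdots V_r)^2 .
\]
If the first term on the right of \eqref{LV zeta} is the larger one for some $i\leq r$, then $Y\preceq RV_i^2\preceq 1/R\leq X^{-\eta/2}$. So we may assume that
\begin{equation}\label{twelfth}
V_i^2\preceq\frac1{N_i}\Big(\frac{X^2}R\Big)^{1/6}\qquad(1\leq i\leq r).
\end{equation}

\subsubsection*{The case $r=1$}
By \eqref{size of spectrum} we have $R\preceq U\leq X^{3/4}$. Then \eqref{twelfth} gives
\[
Y\preceq R^{5/6}X^{1/3}N_0^{-1}\preceq X^{-1/24+10\xi}.
\]

\subsubsection*{The case $r=2$}
Both $N_1$ and $N_2$ are $O(U)$. Applying \eqref{LV spectrum} to each of $D_1,D_2$, and then \eqref{twelfth} to each, we get the two bounds
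\[
Y\preceq\frac{U^2}{N_0R},\qquad Y\preceq\frac{R^{2/3}X^{2/3}}{N_0}.
\]
Multiply the square of the first by the cube of the second:
\[
Y^5\preceq U^4X^2N_0^{-5}\ll X^{1-4s+50\xi}.
\]

\subsubsection*{The case $r=3$}
Each of the three products $N_iN_j$, $i<j$, is $O(U)$. Applying \eqref{LV spectrum} to the three polynomials $D_iD_j$ and multiplying, we get $R^3(V_1V_2V_3)^4\preceq U^3N_0^{-2}$. Thus
\begin{equation}\label{three a}
Y^2\preceq\frac{U^3}{N_0^2R}.
\end{equation}
Now apply \eqref{LV Huxley} to the same polynomials. If its first term is the larger one for some pair, say for $D_1D_2$, then $Y\preceq V_3^2\preceq X^{-\eta/(2k)}$ by \eqref{LV power}. Otherwise $(V_iV_j)^6\preceq XR^{-1}(N_iN_j)^{-2}$ for all three pairs. Multiplying these bounds and taking cube roots gives
\begin{equation}\label{three b}
Y^2\preceq RXN_0^{-4/3}.
\end{equation}
The product of \eqref{three a} and \eqref{three b} is
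\[
Y^4\preceq U^3XN_0^{-10/3}\ll X^{2/3-3s+34\xi}\leq X^{-1/12+34\xi}.
\]

Since $\xi=(4s-1)/1000\leq 1/3000$, the exponent of $X$ is negative in every case. This proves the lemma, and with it Proposition~\ref{prop:P on spectrum} and Theorem~\ref{var thm}. \qed

\subsection{Assuming the Lindel\"of hypothesis}\label{sec:LH}
On the Lindel\"of hypothesis, Theorem~\ref{var thm} holds for every $s>0$. To see this, let $0<s\leq 1/3$, use Heath-Brown's identity of order $\ell>1/s$ in place of order $5$, and take $\xi=s/(4\ell)$. The treatment of a factor with $X^\xi\leq N_i\leq X^s$ is unchanged. For the long factors, \eqref{zeta pointwise} below shows that either $R\preceq V_i^{-1}$, which we have dealt with, or $V_i^2\preceq 1/N_i$. If the latter holds for every long factor, then \eqref{size of spectrum} gives $Y\preceq UX^{-1+2\ell\xi}=X^{-s/2}$. The deductions of the next section then allow any $c$ in Theorem~\ref{main thm}, and replace $1/4$ by $0$ in Theorem~\ref{dim thm}.

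\section{Proof of Theorems~\ref{main thm} and \ref{dim thm}}\label{sec:deduction}

\subsection{Passing to a subsequence}
By taking a countable union of exceptional sets, we may fix $A$ in \eqref{goal} and restrict $\alpha$ to $[1/C,C]$. We take $C$ so large that $a_{n+1}-a_n\geq 1/C$ for all $n$. In this section, let
\[
N_j:=\big\lfloor\exp\big(j^{1/(A+2)}\big)\big\rfloor,\qquad j\geq 1.
\]
Then $N_{j+1}-N_j\ll N_j(\log N_j)^{-A-1}$. Each term of $S_N(\alpha)$ is $O(\log N)$, so it suffices to prove \eqref{goal} for $N=N_j$.

\subsection{Proof of Theorem~\ref{main thm}}
We claim that for every $B\geq 1$,
\begin{equation}\label{second moment}
\int_{1/C}^C|S_N(\alpha)|^2d\alpha\ll N^2(\log N)^{4-B}.
\end{equation}
Take $B=4A+8$. Then the set where $|S_{N_j}(\alpha)|>N_j(\log N_j)^{-A}$ has measure $O(j^{-2})$, and the theorem follows from the Borel--Cantelli lemma.

To prove \eqref{second moment}, split $\{a_1,\dots,a_N\}$ into $O(\log N)$ blocks $\cA$, by intersecting it with the intervals $[X,2X)$, $X$ a power of $2$. The blocks with $M\leq N(\log N)^{-B}$ contribute $O(N(\log N)^{2-B})$ to $S_N(\alpha)$. Every other block is admissible and satisfies
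\[
N(\log N)^{-B}<M\ll X\leq a_N ,
\]
so that $L\asymp\log N$. It is enough to show that $\Var(\cA)\ll M^2L^{-B}$ for each such block.

In case (1), choose $s$ with $1/4<s<1/c$. Then $M\geq X^s$ for large $N$, and Theorem~\ref{var thm} applies.

In case (2), let $\theta\geq 1$ denote the degree of $f$, and put $H=X^{1/\theta}$. The block consists of the values $f(n)$, with $n\asymp H$ running over $M\geq HL^{-O(1)}$ consecutive integers. For each fixed $r\geq 2$ we have $|t(\log f)^{(r)}(x)|\asymp\lambda_r:=|t|H^{-r}$ in this range. Van der Corput's $r$-th derivative test \cite[Theorem 5.13]{Titchmarsh} gives
\[
M\phi(t)\ll H\lambda_r^{1/(2^r-2)}+H^{1-2^{2-r}}\lambda_r^{-1/(2^r-2)} .
\]
Use $r=2$ when $X^\eta\leq|t|\leq H^{3/2}$. For larger $|t|\leq T$, use the value of $r$ with $H^{-3/2}<\lambda_r\leq H^{-1/2}$, which is bounded in terms of $\theta$. In either case we save a fixed power of $H$. So for small enough $\delta$ we have $\cT_\delta\subset[-X^\eta,X^\eta]$, and Corollary~\ref{cor:small spectrum} applies.

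In case (3), $M\phi(t)$ is a sum of $p^{i\theta t}$ over $M$ primes $p\leq H:=(2X)^{1/\theta}$. Here $H\ll p_N$, so $H/M\leq L^{O(1)}$. Fix an integer $r\geq 2\theta$. By \eqref{MVT} and unique factorisation,
\[
\int_{-T}^T|\phi(t)|^{2r}dt\ll M^{-2r}(T+H^r)\,r!\,M^r\leq L^{O(1)} .
\]
Hence $|\cT_\delta|\ll X^\eta$ for $\delta=\eta/(4r)$, and again Corollary~\ref{cor:small spectrum} applies. \qed

\subsection{Proof of Theorem~\ref{dim thm}}
We begin by smoothing. Put $\Delta=(\log N)^{-A-K-1}$ and
\[
\widetilde S_N(\alpha):=\frac1\Delta\sum_{n\leq N}\int_{a_n}^{a_n+\Delta}g(\alpha y)dy .
\]
Since the $a_n$ are distinct integers,
\[
S_N(\alpha)-\widetilde S_N(\alpha)\ll(\log N)\,\#\{1\leq m\leq a_N:\|\alpha m+\beta\|\leq C\Delta\}.
\]
The rational numbers and the Liouville numbers form a set of Hausdorff dimension zero, so we may discard them. For every other $\alpha$, the discrepancy of the first $x$ multiples of $\alpha$ modulo one is $O_\alpha(x^{-\upsilon})$ for some $\upsilon=\upsilon(\alpha)>0$, see \cite[Chapter 2, Theorem 3.2]{KN}. For these $\alpha$,
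\begin{equation}\label{smoothing error}
S_N(\alpha)-\widetilde S_N(\alpha)\ll_\alpha(\log N)(\Delta a_N+a_N^{1-\upsilon})\ll_\alpha N(\log N)^{-A}.
\end{equation}
It remains to study the sets
\[
E_N:=\{\alpha\in[1/C,C]:|\widetilde S_N(\alpha)|>N(\log N)^{-A}\}.
\]

\begin{lem}\label{lem:cover}
Fix $0<\epsilon<1/2$. For large $N$, the set $E_N$ can be covered by at most $2N^{1/4+\epsilon}$ intervals of length $2N^{\epsilon-1}$.
\end{lem}

\begin{proof}
Suppose not. Then there is a set $\cE\subset E_N$ of $M\geq N^{1/4+\epsilon}$ points, at least $N^{\epsilon-1}$ apart, on which $\widetilde S_N$ has constant sign. The intervals $[a_n,a_n+\Delta]$ are disjoint, so
\begin{equation}\label{duality}
MN(\log N)^{-A}\leq\Big|\sum_{\alpha\in\cE}\widetilde S_N(\alpha)\Big|\leq\frac1\Delta\int_1^{a_N+1}\Big|\sum_{\alpha\in\cE}g(\alpha y)\Big|dy .
\end{equation}
The range $y\leq N^{1-\epsilon}$ contributes $O(MN^{1-\epsilon}\log N)$ to the integral. Cover the rest by $O(\log N)$ intervals $[X,2X]$ with $N^{1-\epsilon}\leq X\leq a_N+1$. For each of them, the set $\cA=\{X\alpha:\alpha\in\cE\}$ is admissible, and $M\geq X^{1/4+\epsilon/2}$. The substitution $y=X\alpha'$, Cauchy--Schwarz and Theorem~\ref{var thm} give
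\[
\int_X^{2X}\Big|\sum_{\alpha\in\cE}g(\alpha y)\Big|dy\leq X\Var(\cA)^{1/2}\ll MN(\log N)^{K-B/2}.
\]
If $B$ is large enough in terms of $A$ and $K$, this contradicts \eqref{duality}.
\end{proof}

If $d>(1/4+\epsilon)/(1-\epsilon)$, then $\sum_jN_j^{1/4+\epsilon}N_j^{(\epsilon-1)d}$ converges. By Lemma~\ref{lem:cover}, the set of $\alpha$ which belong to infinitely many $E_{N_j}$ then has $d$-dimensional Hausdorff measure zero. Letting $\epsilon\to0$, we see that this set has dimension at most $1/4$. Outside it, \eqref{smoothing error} gives \eqref{goal} for $N=N_j$, which is what we needed. \qed

\medskip
Corollary~\ref{cor Erdos} is the case $a_n=p_n$, since $\sum_{p\leq x}1/\log p\sim x/(\log x)^2$.

\appendix
\section{Large values of zeta sums}\label{app:zeta}

We prove \eqref{LV zeta}. Let $1\leq N\ll X$, $N\leq x\leq 2N$ and $|t|\leq 2T$. With $b=1/2+1/L$, Perron's formula gives
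\[
\sum_{N<n\leq x}n^{-1/2-it}=\frac1{2\pi i}\int_{b-4iT}^{b+4iT}\zeta\big(\tfrac12+it+z\big)\frac{x^z-N^z}z\,dz+O(1).
\]
Move the contour to $\operatorname{Re}z=0$. The only pole is at $z=1/2-it$, and its residue is $O(N^{1/2}/(1+|t|))$. On the horizontal segments $\zeta\ll T^{1/2}$, so they contribute $O(1)$. Put
\[
\mathcal Z(t):=1+\int_{-4T}^{4T}\big|\zeta\big(\tfrac12+i(t+v)\big)\big|\frac{dv}{1+|v|}.
\]
By partial summation, every zeta sum $D_i$ satisfies
\begin{equation}\label{zeta pointwise}
D_i(t)\ll L\Big(\frac1{1+|t|}+\frac{\mathcal Z(t)}{N_i^{1/2}}\Big),\qquad|t|\leq 2T .
\end{equation}
Heath-Brown \cite{HB78} proved that
\[
\int_0^T\big|\zeta\big(\tfrac12+it\big)\big|^{12}dt\ll T^2(\log T)^{17},
\]
and H\"older's inequality then gives $\int_{-2T}^{2T}\mathcal Z(t)^{12}dt\ll T^2L^{29}$.

For $t\in\cW$ we have $|t+u|\leq 2T$ and $|D_i(t+u)|\geq V_i$. By \eqref{zeta pointwise}, either $1+|t+u|\ll L/V_i$ or $\mathcal Z(t+u)\gg V_iN_i^{1/2}/L$. Therefore
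\[
R\ll LV_i^{-1}+T^2L^{41}N_i^{-6}V_i^{-12},
\]
which implies \eqref{LV zeta}.

\begin{thebibliography}{99}

\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch, \emph{A pair correlation problem, and counting lattice points with the zeta function}, Geom. Funct. Anal. 31 (2021), 483--512.

\bibitem{BourgainLV} J. Bourgain, \emph{On large values estimates for Dirichlet polynomials and the density hypothesis for the Riemann zeta function}, Int. Math. Res. Not. (2000), 133--146.

\bibitem{BourgainOpp} J. Bourgain, \emph{A quantitative Oppenheim theorem for generic diagonal quadratic forms}, Israel J. Math. 215 (2016), 503--512.

\bibitem{Davenport} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{Erdos} P. Erd\H os, \emph{Some recent advances and current problems in number theory}, Lectures on Modern Mathematics, Vol. III, Wiley, 1965, 196--244.

\bibitem{GM} L. Guth and J. Maynard, \emph{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

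\bibitem{Harman} G. Harman, \emph{Metrical theorems on prime values of the integer parts of real sequences}, Proc. London Math. Soc. (3) 75 (1997), 481--496.

\bibitem{HarmanBook} G. Harman, \emph{Metric Number Theory}, Oxford University Press, 1998.

\bibitem{HB78} D. R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function}, Quart. J. Math. Oxford (2) 29 (1978), 443--462.

\bibitem{HB79} D. R. Heath-Brown, \emph{A large values estimate for Dirichlet polynomials}, J. London Math. Soc. (2) 20 (1979), 8--18.

\bibitem{HB82} D. R. Heath-Brown, \emph{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. 34 (1982), 1365--1377.

\bibitem{Huxley} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972), 164--170.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

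\bibitem{KN} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{LP} H. Li and H. Pan, \emph{Primes of the form $\lfloor\alpha p+\beta\rfloor$}, J. Number Theory 129 (2009), 2328--2334.

\bibitem{Montgomery} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem{PS} I. I. Piatetski-Shapiro, \emph{On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sb. 33 (1953), 559--566.

\bibitem{RT} Z. Rudnick and N. Technau, \emph{The metric theory of the pair correlation function for small non-integer powers}, arXiv:2107.07092.

\bibitem{Shkredov} I. D. Shkredov, \emph{On sets of large trigonometric sums}, Izv. Math. 72 (2008), 149--168.

\bibitem{Song} Y. Song, \emph{A note on primes of the form $\lfloor\alpha p+\beta\rfloor$}, J. Number Theory (2021).

\bibitem{Titchmarsh} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

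\end{thebibliography}

\end{document}
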